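# Walks of molecular motors along immobilized filaments at finite motor density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molecular motors that bind to and unbind from a filament are considered with mutual exclusion, at arbitrary density. The long-time motion of one labelled motor is derived from the many-particle master equation, without mean field approximation or cutoff. In two dimensions and in a slab, the limiting distribution of position and bound time is obtained, together with all its moments. In the full and the half space, the distance walked on the filament grows logarithmically and is exponentially distributed. In a tube the motor acquires a constant velocity. The density enters through three constants only, and the known single-motor laws are the limit of zero density.

*Keywords:* molecular motors; random walks; exclusion processes; tagged particle; anomalous drift

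## 1. Introduction

Transport in cells relies on motor proteins that step along cytoskeletal filaments. A motor stays on its filament for a limited time, after which it diffuses until it binds again. Motors also compete for binding sites, and a filament can be crowded even when the surrounding solution is dilute.

For a single motor, the alternation of walking and diffusion leads to anomalous drift [1,2]. Nieuwenhuizen, Klumpp and Lipowsky solved the lattice model in two and three dimensions [3], and treated the half space, slab and tube by continuum equations with a cutoff [4]. The mean displacement grows as $\ln t$, $\sqrt t$ and $t$ in these three compartments. These laws reflect the independence of successive excursions [5], as in the occupation time theorem of Darling and Kac [6].

With exclusion, the excursions are no longer independent. The stationary state and its current are known exactly [7], and a hydrodynamic limit has been derived for a related bulk–surface model without drive [8]. Central limit theorems for a labelled particle are available in translation invariant exclusion processes [9,10]. To our knowledge, the anomalous drift of a labelled motor has not been determined at any positive density.

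Here we determine it at every density. Let $\rho$ and $\rho_{\rm b}$ be the unbound and bound densities. The single-motor laws keep their form under the replacements

$$
v_{\rm b}\to v=v_{\rm b}(1-\rho_{\rm b}),\qquad \frac{\pi_{\rm ad}}{\epsilon}\to K=\frac{\rho_{\rm b}}{\rho},\qquad D_{\rm ub}\to D, \tag{1}
$$

where $D$ is the self-diffusion coefficient of the lattice gas without filament. The main step is a proof of Fick's law for the labelled motor in the presence of the driven filament and the walls. It uses the corrector of Ref. [9] as an oscillating test function, in the manner of Murat and Tartar [11].

Section 2 defines the model. Section 3 reduces its master equation to an effective one-particle equation. Section 4 states the results for each compartment and completes their proofs.

## 2. Lattice model with exclusion

*Rates and compartments.* We use the model of Refs. [2,7] in continuous time. The sites are $(x,\mathbf y)\in\mathbb Z\times S$, and the filament is the line $\mathbf y=0$. An unbound motor hops to each unbound neighbor site with rate $D_{\rm ub}=1/2d$, and to an adjacent filament site with rate $\pi_{\rm ad}D_{\rm ub}$. A bound motor steps forward and backward with rates $\alpha$ and $\beta$, and moves to each unbound neighbor site with rate $\epsilon D_{\rm ub}$. Jumps into walls or onto occupied sites are rejected. We put $v_{\rm b}=\alpha-\beta$ and assume $\epsilon,\pi_{\rm ad},\alpha+\beta>0$.

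The cross-section $S$ is one of the following:

- $\mathbb Z^2$ (full space) or $\mathbb Z\times\{0,1,\dots\}$ (half space);
- $\mathbb Z\times I$, with $I$ a set of $H$ consecutive integers containing 0 (slab);
- a finite connected set of at least two sites (tube).

The two-dimensional lattice is the slab with $H=1$ and $D_{\rm ub}=1/4$. "Space" will mean the full or half space, where we set $H=1$. The unbounded transverse coordinate is $y=y_1$ in the slab and $y=\mathbf y$ in space.

*The labelled motor.* Let $\eta(z)\in\{0,1\}$ be the occupation of site $z$. For $0<\rho<1$, the product measure $\nu$ with densities $\rho$ and $\rho_{\rm b}$ is stationary if [7]

$$
\epsilon\rho_{\rm b}(1-\rho)=\pi_{\rm ad}\,\rho(1-\rho_{\rm b}). \tag{2}
$$

We start from $\nu$ conditioned on a motor at the origin, and label this motor. Its position is $(X_t,Y_t)$, its total bound time is $T_t$, and the sum of its steps on the filament is $W_t$.

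The state $\xi=(\mathbf y,\eta)$ is recorded in the frame where the label has $x=0$. Let $\mu$ be the measure that, for each $\mathbf y$, equals $\nu$ conditioned on occupation of $(0,\mathbf y)$, with weight $K$ for $\mathbf y=0$ and weight 1 otherwise. Let $\chi$ be the indicator of $\mathbf y=0$. The initial law is then $\chi\mu/K$.

A move $m$ is an exchange across a bond. It has rate $c_m(\xi)$ and displaces the label by $\Delta^j$ in direction $e_j$, where $j=0$ is the longitudinal direction. The measure $\mu$ is invariant, and the time-reversed rates $c_m^*$ follow by interchanging $\alpha$ and $\beta$. Indeed, all moves except the filament steps obey detailed balance. The filament steps preserve $\nu$, and on a ring there are as many possible forward steps as backward steps. The infinite system follows from the standard construction [12], for which local functions form a core. We put $\bar c_m=(c_m+c_m^*)/2$.

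*Self-diffusion.* The reference system is the symmetric exclusion process with density $\rho$ and rate $D_{\rm ub}$, on $\mathbb Z^2\times I$ for the slab and on $\mathbb Z^3$ for space. Let $\zeta$ be the environment seen from the label, including its height in the slab, and let $\nu_0$ be its stationary law. For functions of transitions define

$$
(\omega,\omega')=\tfrac12\sum_m\int c_m\,\omega\,\omega'\,d\nu_0,\qquad \nabla g(\zeta,m)=g(m\zeta)-g(\zeta).
$$

The self-diffusion coefficient is given by the variational formula [9,13]

$$
D=\inf_{g\ \rm local}(\Delta^1+\nabla g,\Delta^1+\nabla g), \tag{3}
$$

which we take as its definition. Let $\omega^j$ be the component of $\Delta^j$ orthogonal to all local gradients. Lattice symmetry gives $(\omega^i,\Delta^j)=D\delta_{ij}$ in the unbounded directions.

We have

$$
\frac{1-\rho}{1+4\rho}\le \frac{D}{D_{\rm ub}}\le 1-\rho . \tag{4}
$$

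The upper bound is the choice $g=0$. For the lower bound we use a cycle argument of the type in Ref. [13]. Let the label jump into a hole at $e_1$, and carry the hole around it to the new site $e_1$ by four exchanges. This preserves $\nu_0$ on the event $\eta(e_1)=0$, so the integrals of $\Delta^1+\nabla g$ over the five steps add up to $1-\rho$. The steps use disjoint sets of transitions, of total measure $(1-\rho)(1+4\rho)$. The Cauchy–Schwarz inequality gives (4).

## 3. The labelled motor's random walk

This section concerns the slab and space. The Laplace variable $s$ tends to zero, and the other scales are:

| | $\sigma$ | $\Lambda$ | momentum $r$ |
|---|---|---|---|
| slab | $\sqrt s$ | $\ln(1/s)$ | $O(\sqrt s)$ |
| space | $1/\ln(1/s)$ | $1$ | $0$ |

Constants $C$ do not depend on $s$, or on the parameters $\delta$ and $R$ introduced below, unless a subscript says so.

Let $V=\theta\chi b_0$ with $0\le\theta=O(\sigma)$. Here $b_0\geq0$ is a fixed local function with mean one over the bound states, and $b_0=1$ unless stated otherwise. With $\langle u,f\rangle=\int uf\,d\mu$, the Fourier–Laplace transformed density $u$ is defined by

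$$
\langle u,f\rangle=\int_0^\infty dt\,e^{-st}\,\mathbb E\big[e^{irX_t-\int_0^tV}f(\xi_t)\big],\qquad P_{\rm b}=\langle u,\chi\rangle .
$$

For $r=\theta=0$, $P_{\rm b}$ is the Laplace transform of the probability $N_0(t)$ to be bound.

Put $\nabla_rf=e^{ir\Delta^0}f(m\xi)-f(\xi)$ and $L_rf=\sum_mc_m\nabla_rf$. The master equation reads

$$
\langle u,(s+V-L_r)f\rangle=\langle\chi,f\rangle/K . \tag{5}
$$

Thus $u$ is a resolvent of the reversed process applied to $\chi/K$. Pairing its equation with the complex conjugate of $u$ and taking the real part gives

$$
\|u\|_s^2\equiv s\|u\|^2+\tfrac12\sum_m\int\bar c_m|\nabla_{-r}u|^2d\mu\ \le\ |P_{\rm b}|/K . \tag{6}
$$

For the generator $\bar L_r$ with rates $\bar c_m$, detailed balance gives

$$
-\langle u,\bar L_rf\rangle=\tfrac12\sum_m\int\bar c_m\,\nabla_{-r}u\,\nabla_rf\,d\mu . \tag{7}
$$

We write $\int_{\mathbf y}$ for integration over the states with the label at $\mathbf y$, and $\|u\|_{s,\mathbf y}^2$ for their contribution to (6). The mean of $u$ over these states is $\hat u(\mathbf y)$, so that $\hat u(0)=P_{\rm b}/K$. Finally, $\bar u(y)$ is the average of $\hat u$ over the $H$ heights.

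### 3.1. Local equilibrium

*Averaging over the environment.* Let $|b|\le1$ depend on the sites within distance $R$ of the label, and let $\bar b$ be its mean at $\mathbf y$. Then, uniformly in $\mathbf y$,

$$
\Big|\int_{\mathbf y}u\,(b-\bar b)\,d\mu\Big|^2\le C_R\,\Lambda\,\|u\|_{s,\mathbf y}^2 . \tag{8}
$$

The logarithm is the one familiar from occupation times in the exclusion process [14].

To prove (8), note that interchanging two sites $z,z'$ is a product of exchanges along a path that avoids the label. For bounded distance, the norm of $u^{zz'}-u$ is therefore at most $C_R\|u\|_{s,\mathbf y}$. The function $b-\bar b$ is a finite sum of terms $(\eta(z)-\langle\eta(z)\rangle)\,b'$, with $b'$ independent of $\eta(z)$.

Suppose first that $z$ is an unbound site. Choose a nearby orthant $Q$ of unbound sites outside the range of $b'$, two-dimensional in the slab and three-dimensional in space. Put $h(z')=\int_{\mathbf y}u\,(\eta(z')-\rho)\,b'\,d\mu$. Bessel's inequality gives $\sum_Q|h|^2\le C_R\int_{\mathbf y}|u|^2d\mu$, and differences of $h$ are bounded by the corresponding interchanges. Hence

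$$
s\sum_Q|h|^2+\sum_{\text{bonds of }Q}|\partial h|^2\le C_R\|u\|_{s,\mathbf y}^2 .
$$

The value of $|h|^2$ at the apex is at most the left side times the Green function of $Q$, which is $O(\Lambda)$. One more interchange leads from the apex to $z$.

If $z$ is a filament site, take a nearby unbound site $z'$ outside the range of $b$. By (2),

$$
\begin{aligned}
&\epsilon\,\eta(z)(1-\eta(z'))-\pi_{\rm ad}\,\eta(z')(1-\eta(z))\\
&\quad=[\epsilon(1-\rho)+\pi_{\rm ad}\rho]\,(\eta(z)-\rho_{\rm b})-(\eta(z')-\rho)\,[\epsilon\eta(z)+\pi_{\rm ad}(1-\eta(z))].
\end{aligned}
$$

By detailed balance, the integral of $ub'$ against the left side is bounded by the norm of $u^{zz'}-u$. The last term is of the type just treated. This proves (8).

*Moving the label.* Let $\mathbf y$ and $\mathbf y'\ne0$ be neighbors. There is a function $\phi$ of transitions, odd under their reversal and supported on states at $\mathbf y$ and $\mathbf y'$, such that

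$$
\sum_m\bar c_m\phi=q\,\mathbf 1_{\mathbf y}-\mathbf 1_{\mathbf y'},\qquad \int\Big(\sum_m\bar c_m|\phi|\Big)^pd\mu\le C_p\quad(p\ge1). \tag{9}
$$

Here $q=1$ if $\mathbf y\neq0$. For $\mathbf y=0$, $q$ takes the values $1$ and $\epsilon/\pi_{\rm ad}$.

To construct $\phi$, let the label be at $z$, let $z'$ be the adjacent site in row $\mathbf y'$, and let $z'+Ne_0$ be the first hole with $N\ge0$. Bring this hole to $z'$ and let the label jump. If $N\geq1$, interchange $z$ and $z'+Ne_0$ along the path $z,\,z+e_0,\,z'+e_0,\dots,z'+Ne_0$.

The net effect is the interchange of $z$ and $z'$, which maps $q\mu$ at $\mathbf y$ to $\mu$ at $\mathbf y'$. Send the mass $q\mu$ along these paths, and let $\phi$ be the net flux divided by $\bar c_m\mu$. This gives the first identity. For given $N$, the path is a fixed sequence of at most $C(N+1)$ exchanges and involves at most two filament sites. It contributes at most $C(N+1)$ to $\sum\bar c_m|\phi|$, on a set of measure at most $C(N+1)\rho^N$. Minkowski's inequality gives the moment bound.

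*Consequences.* Pair (9) with $u$ and sum by parts. For neighboring unbound rows this gives

$$
|\hat u(\mathbf y)-\hat u(\mathbf y')|^2\le C\big(\|u\|_{s,\mathbf y}^2+\|u\|_{s,\mathbf y'}^2\big). \tag{10}
$$

For $\mathbf y=0$ we get $\hat u(\mathbf y')=\langle u,q\chi\rangle+O(\|u\|_s)$. Since $\int q\chi\,d\mu=1$, Eqs. (8) and (10) imply

$$
\bar u(y)=P_{\rm b}/K+O(\Lambda^{1/2}\|u\|_s)\qquad(|y|\le1). \tag{11}
$$

### 3.2. Properties of the unbound motor

*Comparison with the reference system.* Fix $R\ge2$. Call $y$ remote if $|y_1|>3R+3$ in the slab, or $|y_2|>3R+3$ in space. For remote $y$ we construct functions $w_y(\zeta)$, with total gradient

$$
\mathcal G_y(\zeta,m)=e^{-ir\Delta^0}w_{y+\Delta^\perp}(m\zeta)-w_y(\zeta),
$$

where $\Delta^\perp$ is the change of $y$. They have four properties.

- (a) $H\int w_y\,b\,d\nu_0=\int_y u\,b\,d\mu$ for every $b$ of range $R$.
- (b) $\sum_y\|\mathcal G_y\|^2\le C\|u\|_s^2$, summed over $y$ with remote neighbors.
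- (c) $\sum_y\|w_y-\bar u(y)\|^2\le C s^{-1}\|u\|_s^2$ in the slab, and $\le CR^2\|u\|_s^2$ in space.
- (d) $(\nabla w_y,\omega^j)=0$.

The construction is linear in $u$ and maps local functions to local functions, for which (d) holds by the definition of $\omega^j$. It therefore suffices to prove (a)–(c) for local $u$ and extend by continuity.

In the slab, average $u$ over the occupations of the layer $y_1=0$. Delete this layer and close the gap. The averaging commutes with all exchanges outside the layer and with the jumps of the label, so it contracts their gradients. An exchange across the new seam is a product of three original exchanges, and each original bond serves at most one seam bond. This proves (b), while (a) and (c) are immediate.

In space, the wall prevents such a construction, and we use a smooth cutoff. A related difficulty arises in the finite-volume approximation of $D$ [15]. Take $y_2>0$ and average $u$ over all sites outside the half space $U=\{y_2\ge1\}$. Expand the result $u_y$ in the orthonormal basis

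$$
\varphi_A=\prod_{z\in A}\frac{\eta(z)-\rho}{\sqrt{\rho(1-\rho)}},
$$

with coefficients $u_y(A)$ and with $z$ measured from the label. Put $\iota(z)^2=\sum_{A\ni z}|u_y(A)|^2$. Then $|\iota(z)-\iota(z')|\le\|u_y^{zz'}-u_y\|$. The Sobolev inequality $\|\iota\|_6\le C\|\partial\iota\|_2$ holds in $U$ by reflection, the site of the label being bypassed. With Hölder's inequality it gives

$$
\sum_{|z|\le3R}\iota(z)^2\le CR^2\|u\|_{s,y}^2 . \tag{12}
$$

Let $\psi(z)$ rise linearly from 0 at $|z|\le R$ to $\pi/2$ at $|z|\ge2R$. Define $w_y=\mathcal T_\psi u_y$, where $\mathcal T_\psi$ multiplies $\varphi_A$ by $\prod_{z\in A}\cos\psi(z)$. Property (a) is clear, and (c) follows from (12).

A product of cosines is 1-Lipschitz in the Euclidean norm, because $\sum_z\sin^2\psi(z)\prod_{z'\neq z}\cos^2\psi(z')\le1$. Therefore

$$
\|(\mathcal T_{\psi'}-\mathcal T_\psi)u_y\|^2\le\sum_z|\psi'(z)-\psi(z)|^2\,\iota(z)^2 . \tag{13}
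$$

Every move acts on $\zeta$ as a permutation of sites. If $\psi'$ is the permuted profile, then

$$
\mathcal G_y=\mathcal T_{\psi'}\big[u_{y+\Delta^\perp}(m\,\cdot)-u_y\big]+(\mathcal T_{\psi'}-\mathcal T_\psi)u_y .
$$

The operator $\mathcal T_{\psi'}$ is a contraction and commutes with the rates of the label's jumps. Only moves within distance $3R$ contribute, so the first terms have total squared norm at most $C\|u\|_{s,y}^2$. For the second terms, $\sum_m|\psi'(z)-\psi(z)|^2\le CR^{-2}$, and this sum vanishes for $|z|>3R$. Equations (12) and (13) now give (b), with a constant independent of $R$.

*Fick's law.* Write $\partial_j$ for forward differences in $y$, and set $\partial_0\bar u=(e^{-ir}-1)\bar u$. The quantity

$$
I_j(y)=\int_y\bar c_{e_j}\,\nabla_{-r}u(\xi,e_j)\,d\mu
$$

is minus the current of the label in direction $e_j$, and $\sum_y|I_j|^2\le C\|u\|_s^2$.

Given $\delta>0$, choose local functions $g^j$ such that $J^j=\Delta^j+\nabla g^j-\omega^j$ has norm at most $\delta$. Take $R$ larger than their range plus two. Let $a\in\ell^2$ be supported on points $y$ that are remote together with their neighbors. Put $a^\sharp=\|\partial a\|+\sqrt s\,\|a\|$, with $\partial$ the transverse gradient. We claim that, for small $s$,

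$$
\Big|\sum_ya\,(I_j-HD\,\partial_j\bar u)\Big|\le\big(C\delta\|a\|+B\,a^\sharp\big)\|u\|_s, \tag{14}
$$

where $B=C\delta/\sqrt s$ in the slab and $B=C_\delta$ in space.

Define $\mathcal S(\omega)=H\sum_ya(y)(\mathcal G_y,\omega)$. We evaluate the four terms of

$$
\mathcal S(\Delta^j)=\mathcal S(\omega^j)-\mathcal S(\nabla g^j)+\mathcal S(J^j).
$$

(i) By (a), $H(\mathcal G_y,\Delta^j)=\frac12[I_j(y)+I_j(y-e_j)]$. For $j=0$, a shift by $-e_0$ is to be read as the factor $e^{ir}$. Hence $\mathcal S(\Delta^j)=\sum aI_j+O(a^\sharp\|u\|_s)$.

(ii) By (b), $|\mathcal S(J^j)|\le C\delta\|a\|\,\|u\|_s$.

(iii) Insert $f=a(y)g^j(\zeta)$ in (5). This function vanishes on bound states and does not depend on the filament sites, so $\langle u,\bar L_rf\rangle=s\langle u,f\rangle$. The right side is at most $C_\delta\sqrt s\,\|a\|\,\|u\|_s$. Moreover, $\nabla_rf-a\nabla g^j$ is nonzero only for jumps of the label, and has norm at most $C_\delta a^\sharp$. Equation (7) and property (a) give $|\mathcal S(\nabla g^j)|\le C_\delta a^\sharp\|u\|_s$.

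(iv) By (d), we may replace $\mathcal G_y$ in $\mathcal S(\omega^j)$ by

$$
\mathcal G_y-\nabla w_y=\big[e^{-ir\Delta^0}w_{y+\Delta^\perp}-w_y\big](m\zeta),
$$

which is nonzero only for jumps of the label. Split $w_y=\bar u(y)+w_y'$. Since $(\omega^j,\Delta^i)=D\delta_{ij}$, the first part contributes

$$
\tfrac12HD\sum_ya(y)\,[\partial_j\bar u(y)+\partial_j\bar u(y-e_j)].
$$

By (10), this is $HD\sum a\,\partial_j\bar u+O(a^\sharp\|u\|_s)$.

In the second part we sum by parts in $y$. It is bounded by

$$
Ca^\sharp\sum_e\Big(\sum_y\Big|\int w'_y\,\Omega_e\,d\nu_0\Big|^2\Big)^{1/2},\qquad \Omega_e=c_e\,\omega^j(\cdot,e),
$$

where $e$ runs over the jumps of the label. In space, (c) bounds each square root by $C_\delta\|u\|_s$. In the slab, $\Omega_e$ lies within $C\delta$ in $L^2$ of a function of range $R$. That function is handled by (a), (8) and (10), and the remainder by (c). The resulting bound is $(C_\delta\Lambda^{1/2}+C\delta/\sqrt s)\|u\|_s$, in which the second term dominates for small $s$. This proves (14).

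### 3.3. The effective equation

Let $\nabla_\perp^2$ be the lattice Laplacian in $y$, reflecting at the wall of the half space. Put $s'=s+2D(1-\cos r)$, and let $G(y)$ be the Green function of $s'-D\nabla_\perp^2$ with source at 0.

In space we use the test function $F=G/G(0)$. In the slab we admit any $F$ for which $|F|$, $|\partial F|/\sqrt s$ and, for $y\neq0$, $|\nabla_\perp^2F|/s$ are bounded by $Ce^{-\sqrt s|y|/C}$. This includes $G/G(0)$. For these test functions,

$$
F(0)=H\sum_y\bar u\,(s'-D\nabla_\perp^2)F+(\theta-iv\sin r)F(0)P_{\rm b}+o(\sigma^{1/2})\|u\|_s . \tag{15}
$$

To prove this, insert $F$ in (5) and use (7), with $\partial_0F=(e^{ir}-1)F$. This gives the exact identity

$$
F(0)=s\langle u,F\rangle+\sum_{y,j}I_j\,\partial_jF+F(0)\langle u,V-\chi\mathcal A\rangle ,
$$

where $\mathcal A=\frac12v_{\rm b}[(e^{ir}-1)(1-\eta_+)-(e^{-ir}-1)(1-\eta_-)]$ and $\eta_\pm$ are the occupations ahead of and behind the label.

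The mean of $\mathcal A$ over the bound states is $iv\sin r$. By (8), the last term therefore equals $(\theta-iv\sin r)F(0)P_{\rm b}+O(\sigma\Lambda^{1/2}\|u\|_s)$. The first term equals $sH\sum\bar uF+O(\sqrt s\,\|u\|_s)$.

It remains to replace $I_j$ by $HD\,\partial_j\bar u$. We apply (14) to $a=\vartheta\,\partial_jF$, with a cutoff $\vartheta(y)$. By (10) and (11), the remainder $\partial_jF-a$ costs at most $C(\|\partial_jF-a\|+\sigma\Lambda^{1/2})\|u\|_s$. Here we used $|\partial_j F|\le C\sigma$ on the bonds at $y=0$.

In the slab, let $\vartheta$ rise linearly from 0 at $|y|=\delta/\sqrt s$ to 1 at $|y|=2\delta/\sqrt s$. Then

$$
\|a\|\le Cs^{1/4},\qquad \|\partial_jF-a\|\le C\delta^{1/2}s^{1/4},\qquad a^\sharp\le C\delta^{-1/2}s^{3/4}.
$$

The total error is at most $C\delta^{1/2}\sigma^{1/2}\|u\|_s$ for small $s$.

In space, let $\vartheta$ be the indicator of $|y_2|>3R+4$. The equation for $G$ gives $s\|F\|^2+D\|\partial F\|^2=1/G(0)\le C\sigma$ and $\|\nabla_\perp^2F\|\le C\sigma$. By Fourier transformation, after reflection in the half space, the second bound holds for all second differences. On any line of constant $y_2$ we then have

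$$
\sum_{y_1}|\partial F|^2\le C\|\partial F\|\,\|\partial\partial F\|\le C\sigma^{3/2}.
$$

Thus $\|a\|\le C\sigma^{1/2}$, while $\|\partial_jF-a\|$ and $a^\sharp$ are at most $C_\delta\sigma^{3/4}$. The total error is at most $C\delta\sigma^{1/2}\|u\|_s$ for small $s$. Since $\delta$ is arbitrary, (15) follows in both cases.

Now take $F=G/G(0)$ in (15), use (11), and put $Z=H/[KG(0)]+\theta-iv\sin r$. Since $|Z|\ge\sigma/C$, the bound (6) yields $|ZP_{\rm b}-1|\le o(1)\,|ZP_{\rm b}|^{1/2}$. Consequently

$$
P_{\rm b}\simeq\Big[\frac{H}{K\,G(0)}+\theta-ivr\Big]^{-1},\qquad \|u\|_s\le C\sigma^{-1/2}. \tag{16}
$$

Here and below, $\simeq$ means that the ratio tends to one.

## 4. Motor movements in open and confined geometries

### 4.1. Results

The following statements hold for every $0<\rho<1$ as $t\to\infty$, with $v$ and $K$ from (1) and $D$ from (3).

*Full and half space.* Let $A=K/(4\pi D)$ in the full space and $A=K/(2\pi D)$ in the half space. Then

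$$
\mathbb ET_t\simeq A\ln t,\qquad \frac{\mathbb EW_t}{A\ln t}\to v,\qquad \frac{(T_t,W_t)}{A\ln t}\Rightarrow(\mathcal E,\,v\mathcal E), \tag{17}
$$

where $\mathcal E$ is exponentially distributed with mean one and $\Rightarrow$ denotes convergence in law.

*Slab and two-dimensional lattice.* In law and with all moments,

$$
\frac{(X_t,Y_t,T_t)}{\sqrt t}\Rightarrow\big(v\tau+\sqrt{2D}\,\mathcal N,\ \upsilon,\ \tau\big). \tag{18}
$$

Here $\mathcal N$ is a standard Gaussian variable independent of $(\upsilon,\tau)$. With $\Gamma=2DH/K$, the pair $(\upsilon,\tau)$ has the density

$$
\frac HK\,\frac{|\upsilon|+\Gamma\tau}{\sqrt{4\pi D}}\,\exp\Big[-\frac{(|\upsilon|+\Gamma\tau)^2}{4D}\Big],\qquad\tau>0. \tag{19}
$$

In particular,

$$
\frac{\mathbb EX_t}{\sqrt t}\to\frac{vK}{H\sqrt{\pi D}},\qquad \frac{{\rm Var}\,X_t}{2t}\to D+\Big(1-\frac2\pi\Big)\frac{v^2K^2}{4DH^2}. \tag{20}
$$

*Tube.* Almost surely,

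$$
\frac{T_t}{t}\to\frac{K}{K+|S|-1},\qquad \frac{X_t}{t}\to\frac{vK}{K+|S|-1}. \tag{21}
$$

This velocity is the stationary current of Ref. [7] divided by the number of motors per unit length.

*Dependence on density.* For $\rho\to0$, Eqs. (2) and (4) give $K\to\pi_{\rm ad}/\epsilon$, $v\to v_{\rm b}$ and $D\to D_{\rm ub}$. The bound times then reduce to the time integrals of the laws for $N_0(t)$ in Ref. [4], with $H=2L_\perp$ in the slab and $|S|-1$ in place of $4L_\perp^2$ in the tube. In two dimensions with $\pi_{\rm ad}=1$, the dispersion in (20) reduces to the value $\frac14+(\pi-2)v_{\rm b}^2/(\pi\epsilon^2)$ given there.

At finite density the drift amplitude is

$$
vK=\frac{v_{\rm b}\pi_{\rm ad}}{\epsilon}\,\frac{(1-\rho_{\rm b})^2}{1-\rho}.
$$

One factor $1-\rho_{\rm b}$ comes from blocked steps and the other from blocked binding. For strongly binding motors, a dilute solution can fill half of the filament. The anomalous drift is then about a quarter of its single-motor value, and the drift-induced dispersion in the slab about a sixteenth.

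### 4.2. Solution of the effective equation

*Full space.* Here $G(0)\simeq\ln(1/s)/(4\pi D)$, so (16) gives $P_{\rm b}\simeq A\ln(1/s)$ at $\theta=0$. Karamata's Tauberian theorem [16] yields $\mathbb ET_t\simeq A\ln t$.

Define $T_t^\pm=\int_0^t\chi\,(1-\eta_\pm)/(1-\rho_{\rm b})\,dt'$. By (8), the same argument gives $\mathbb ET_t^\pm\simeq A\ln t$. The difference $W_t-(1-\rho_{\rm b})(\alpha T_t^+-\beta T_t^-)$ is a martingale with variance $O(\ln t)$. This proves the statement on $\mathbb EW_t$.

For the distribution, let $t_s$ be an independent exponential time of rate $s$, and put $\theta=k/[A\ln(1/s)]$. Equations (8) and (16) give

$$
\mathbb E\exp\Big(-\int_0^{t_s}V\Big)=1-\langle u,V\rangle\to\frac1{1+k}.
$$

The integral on the left increases with time. The choices $s=1/(t\ln t)$ and $s=(\ln t)/t$ bracket $t$ with probability tending to one, and both have $\ln(1/s)\simeq\ln t$. The limit therefore also holds at fixed time.

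It holds for every convex combination $b_0$ of $1$ and $(1-\eta_\pm)/(1-\rho_{\rm b})$. Hence $(T_t,T_t^+,T_t^-)/(A\ln t)$ converges to $(\mathcal E,\mathcal E,\mathcal E)$. The martingale is negligible on this scale, which completes (17).

*Half space.* Reflection at the wall doubles the leading term of $G(0)$. The rest of the argument is unchanged.

*Slab.* With $\kappa=\sqrt{s/D+r^2}$ we have $G(0)\simeq1/(2D\kappa)$, so that

$$
P_{\rm b}\simeq\big[\theta-ivr+\Gamma\kappa\big]^{-1}. \tag{22}
$$

Karamata's theorem gives $\mathbb ET_t\simeq(K/H)\sqrt{t/\pi D}$.

For the profile, take a smooth function $\Psi$ of compact support and put $f(y)=s\Psi(\sqrt s\,y)$. The test function $F=G*f-(G*f)(0)\,G/G(0)$ is admissible and vanishes at 0. Equations (11), (15) and (16) give

$$
\langle u,f\rangle=\frac HK\,P_{\rm b}\sum_yf(y)\,e^{-\kappa|y|}+o(1). \tag{23}
$$

Now

$$
e^{-\kappa|y|}P_{\rm b}\simeq\int_0^\infty d\tau\,e^{-(\theta-ivr)\tau}\,e^{-\kappa(|y|+\Gamma\tau)},
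$$

and $e^{-\kappa l}$ is the Laplace transform of $l\,(4\pi Dt^3)^{-1/2}e^{-l^2/4Dt-Dr^2t}$. Thus (23) is the transform of the law (18), (19). The passage to fixed times is made in Section 4.3.

*Tube.* Here $\mu$ has finite mass $K+|S|-1$. An invariant function $f\in L^2(\mu)$ has vanishing gradients, so $\|f\|_s^2=s\|f\|^2$ at $r=0$. The proof of (8) applies with a half line for $Q$ and $\Lambda=s^{-1/2}$. Letting $s\to0$ shows that $f$ depends only on $\mathbf y$, and the transverse jumps then make it constant.

The process is therefore ergodic. The mean drift is $v$ in the bound states and zero in the others. The ergodic theorem and the law of large numbers for martingales give (21).

### 4.3. Fixed times and moments in the slab

*An auxiliary process.* Let $n\ge1$ and $\lambda=n^{-1/2}$. Multiply the rate of each jump $y\to y'$ of the label by $e^{-\lambda(|y'|-|y|)/2}$. The resulting process has a stationary probability measure $e^{-\lambda|y|}\mu/Z_n$ with $Z_n\le C\sqrt n$. Time reversal again interchanges $\alpha$ and $\beta$. In this subsection, $c_m$ and the norms $\|\cdot\|_p$ refer to this stationary process.

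We use the forward–backward martingale decomposition of Lyons and Zheng [17]. Let $\phi$ be a function of transitions that is odd under reversal, and let $\Phi_t$ be its sum along the path. Then $M=\Phi-\int\sum c_m\phi$ is a martingale, and $M^*=-\Phi-\int\sum c^*_m\phi$ is a martingale in reversed time. They satisfy

$$
\int\sum_m\bar c_m\phi=-\frac{M+M^*}2,\qquad \Phi-\int\sum_m\frac{c_m-c_m^*}2\,\phi=\frac{M-M^*}2 . \tag{24}
$$

Suppose that $\sum\bar c_m|\phi|$ has moments of all orders, bounded uniformly in $n$. Burkholder's inequality [18] then bounds the $p$-norm of the largest increment of either martingale, in an interval of length $t\ge1$, by $C_p\sqrt t$.

*Bound time.* Put $\ell=\lceil\sqrt n\,\rceil$. Add the functions (9) for the steps $(l,0)\to(l+1,0)$, $0\le l<\ell$, with weights $1-l/\ell$. Multiply the sum by $e^{\lambda(|y|+|y'|)/2}$, where $y,y'$ are the positions before and after the transition. The resulting $\phi$ has bounded moments, because each row has probability $O(1/\ell)$. It satisfies

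$$
\sum_m\bar c_m\phi=e^{\lambda|y|}\Big(q\chi-\frac1\ell\sum_{l=1}^\ell\mathbf 1_{(l,0)}\Big)\ge\frac\chi C-\frac C\ell .
$$

The first identity in (24) gives $\|T_{2n}\|_p\le C_p\sqrt n$.

*Displacement.* Apply the second identity to $\phi=\Delta^0$ and $\phi=\Delta^1$. It shows that $Y$ is half a difference of two martingales. The same holds for a process $\tilde X$ whose increments differ from those of $X$ by at most $|v_{\rm b}|$ times the increments of $T$.

All increments of $X$ and $Y$ in $[0,2n]$ therefore have $p$-norms of order $\sqrt n$. Dividing $[0,2n]$ into intervals of length $hn\geq1$ also shows that the largest increment of $\tilde X$ or $Y$ over a time $hn$ has 4-norm at most $Ch^{1/4}\sqrt n$.

*Return to the original process.* Let $\mathcal F\ge0$ be a functional of the path on $[0,n]$, and let $\mathcal F^*$ be its supremum over time shifts in $[0,n]$. Write $\mathbb E^\lambda$ for the auxiliary process started from $\chi\mu/K$. Stationarity and the Markov property give

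$$
\frac{nK}{Z_n}\,\mathbb E^\lambda\mathcal F\le\|T_n\,\mathcal F^*\|_1\le C\sqrt n\,\|\mathcal F^*\|_2 .
$$

The rates of the two processes differ by $O(\lambda)$, for a bounded number of moves. Their likelihood ratio on $[0,n]$ thus has second moment at most $e^{C\lambda^2n}=e^C$. The Cauchy–Schwarz inequality yields

$$
\mathbb E\mathcal F\le C\,(\mathbb E^\lambda\mathcal F^2)^{1/2}\le C\|\mathcal F^*\|_4 .
$$

It follows that all moments of $(X_n,Y_n,T_n)/\sqrt n$ are bounded. The bound on the increments of $\tilde X$ and $Y$ also carries over to their mean. The increments of $T$ are controlled by $\mathbb ET_t\simeq(K/H)\sqrt{t/\pi D}$. Hence the bounded functions

$$
t\mapsto\mathbb E\Big[\Psi(Y_{nt}/\sqrt n)\,e^{(irX_{nt}-\theta T_{nt})/\sqrt n}\Big]
$$

are asymptotically equicontinuous on bounded intervals as $n\to\infty$. Their Laplace transforms converge by (23), so they converge for each $t$. The moment bounds give tightness and the convergence of all moments, which proves (18).

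Finally, (19) shows that $\Gamma\tau$ is the absolute value of a centered Gaussian variable with variance $2D$. This gives (20).

## 5. Summary

The long-time laws for a motor that repeatedly binds to a filament have been extended from a single motor to arbitrary motor density, and proved for the lattice model itself. Exclusion leaves the exponents and the shapes of the limiting distributions unchanged. It modifies the amplitudes through the bound velocity $v$, the partition coefficient $K$ and the self-diffusion coefficient $D$.

Three questions remain open. The probability $N_0(t)$ is controlled through its Laplace transform and its time integral, but not pointwise. In the full and half space we have determined the distance walked on the filament, but not whether the unbound steps add to the mean displacement; for a single motor they do not. The walls were kept fixed as $t\to\infty$, so the crossover at $t\sim L_\perp^2/D$ is not covered.
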